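\documentclass[twocolumn,a4paper,prl,longbibliography]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal resolution of quantum kernels in finite feature space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many qubits a quantum kernel needs in order to resolve data with many features. The resolution $\sigma$, i.e., the spatial spread of the kernel, has so far been optimized over phase encodings that treat each feature separately. At small $\sigma$ these cost $\log_2(1/\sigma)-1$ qubits per feature. We optimize over all feature maps, including entangled and mixed ones, and find that the cost is $\log_2(1/\sigma)-1.646\ldots$ in the limit of many features and fine resolution. The optimum is reached by spherical harmonics on randomly placed balls, and it reduces the dimension of the feature space by a factor of about $1.565$ per feature. The matching lower bound holds for any number of features. It follows from a sharp inequality between the position entropy, the von Neumann entropy, and the skew information of a quantum state, which is saturated by thermal states of one particular temperature.
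\end{abstract}

\maketitle

\paragraph*{Introduction.}
Classification and regression often rest on a rule that says which data points are similar. In kernel-based quantum machine learning (KQML), a quantum device evaluates this rule and a classical computer fits the model \cite{Schuld,Havlicek}. The width of the kernel is known to affect strongly what can be learned (see, e.g., Refs.~\cite{Shaydulin,Thanasilp,Tanner}). Since qubits are expensive, it is natural to ask how narrow a kernel a given register can support.

Bartkiewicz \emph{et al.}~\cite{Bartkiewicz} posed this question alongside their photonic demonstration of KQML. They measured the resolution by the variance of the normalized kernel and optimized it within one family of phase encodings. Gil-Fuster \emph{et al.}~\cite{GilFuster} later used random Fourier features to approximate smooth shift-invariant kernels with few qubits. Their guarantee is an additive error, which does not control the variance, because a small background spread over the whole data space can outweigh a narrow peak. To our knowledge, the optimum over all encodings has remained unknown. We find it here for a large number of features. The work is entirely analytical.

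Let us first fix the definitions. Data points $x$ lie in the cube $[-1/2,1/2)^D$ with periodic boundaries, and $|x-y|_{\mathbb T}$ is their periodic distance. A feature map (FM) is any measurable assignment $x\mapsto\rho(x)$ of states on a feature Hilbert space (FHS) of dimension $d$, i.e., on $q=\lceil\log_2d\rceil$ qubits. Its kernel is $\kappa(x,y)=\Tr\rho(x)\rho(y)$, which for pure states is the fidelity $|\langle\varphi(x)|\varphi(y)\rangle|^2$.

\paragraph*{Kernel resolution for arbitrary feature maps.}
We define the mean value $R$ and the resolution $\Delta x$ of a kernel by
\begin{equation}
R=\iint\kappa,\qquad(\Delta x)^2=\frac1{DR}\iint|x-y|_{\mathbb T}^2\,\kappa(x,y).
\end{equation}
For a shift-invariant kernel with $D=1$, and for products of copies of it, this is the resolution of Ref.~\cite{Bartkiewicz}. Since $R=\Tr(\int\rho)^2$, we always have $R\ge1/d$.

The FMs optimized in Ref.~\cite{Bartkiewicz} encode each feature as $\sum_{n=0}^N\sqrt{r_n}\,e^{2\pi inx}|n\rangle$. For them $R=\sum r_n^2$, and $\sin^2\pi x\le\pi^2x^2$ gives $4\pi^2R(\Delta x)^2\ge\sum_{n\in\mathbb Z}(r_{n+1}-r_n)^2$. The lowest eigenvalue of the discrete Dirichlet Laplacian then yields $\pi\Delta x\ge\sin[\pi/(2N+4)]$. Reaching $\Delta x\le\sigma$ in this way takes at least $\log_2(1/\sigma)-1-O(\sigma)$ qubits per feature.

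To state the optimum, we need two functions of $t\in[0,1]$. The first is
\begin{equation}\label{eq:r}
r(t)=\int_0^\infty\frac{t\,du}{1+t\cosh u},\qquad r(\sech\omega)=\frac{\omega}{\sinh\omega}.
\end{equation}
It is increasing and strictly concave, with $r(0)=0$, $r(1)=1$, and $r'(1)=1/3$. The second, for $t<1$, is the entropy $G(t)=(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n$ of a thermal mode with $2\bar n+1=(1-t^2)^{-1/2}$. Differentiation gives $G'=r/(1-t^2)$. We set
\begin{equation}\label{eq:C}
C=\max_{0\le t<1}\frac{\pi e\,e^{-2G(t)}}{1-t}\approx9.797 .
\end{equation}
The maximum lies at the only root $t_*\approx0.454$ of $2r(t)=1+t$ in $(0,1)$. Since $r(1/2)>3/4$, we have $t_*<1/2$.

Our main result consists of two bounds, valid for $0<\sigma\le1/2$. First, for every $D$, every FM with $\Delta x\le\sigma$ obeys
\begin{equation}\label{eq:lower}
\frac1d\le R\le\left[C\sigma^2\,\frac{1+5\sigma}{1-2\sigma\ln(1/\sigma)}\right]^{D/2}.
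\end{equation}
Second, there are pure-state FMs with $\Delta x\le\sigma$ and
\begin{equation}\label{eq:upper}
\limsup_{D\to\infty}\frac{\ln d}{D}\le-\frac12\ln(C\sigma^2)+O\Big(\sigma^2\ln\frac1\sigma\Big).
\end{equation}
Thus, the minimal number of qubits satisfies
\begin{equation}\label{eq:main}
\frac qD=\log_2\frac1\sigma-\frac12\log_2C+o(1),
\end{equation}
where $\frac12\log_2C\approx1.646$, and we let first $D\to\infty$ and then $\sigma\to0$. Compared with the optimized kernel of Ref.~\cite{Bartkiewicz}, this saves $0.646$ qubits per feature, or a factor $\sqrt C/2\approx1.565$ per feature in FHS dimension. The bound on $R$ also holds for $d=\infty$, so it gives the slowest rate at which a sharp kernel can concentrate \cite{Thanasilp}.

\paragraph*{Spherical-harmonic kernels.}
Let us construct the FMs of Eq.~(\ref{eq:upper}). The idea is to store which ball a point belongs to and to encode its direction within that ball coherently. We borrow the angular part, and the passage from spheres to flat space, from the sphere-packing bound of Kabatiansky and Levenshtein \cite{KL}. Their optimal angle is $\arccos t_*\approx63^\circ$.

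Let $\bar n$ correspond to $t_*$, and let $L=\lfloor\sqrt D\rfloor$. For a unit vector $\xi\in\mathbb R^D$ we take the normalized state
\begin{equation}
|Y(\xi)\rangle\propto\sum_{l=\lfloor\bar nD\rfloor}^{\lfloor\bar nD\rfloor+L-1}d_l^{-1/4}\sum_{a=1}^{d_l}Y_{la}(\xi)|l,a\rangle ,
\end{equation}
where the $Y_{la}$ are real orthonormal spherical harmonics of degree $l$. It occupies at most $\binom{\lfloor\bar nD\rfloor+L+D}{D}=e^{DG(t_*)+o(D)}$ dimensions. By the addition theorem, $\langle Y(\xi)|Y(\xi')\rangle\propto\sum_lp_l(\xi\cdot\xi')$. The orthonormal Gegenbauer polynomials obey $up_l(u)=\alpha_lp_{l+1}(u)+\alpha_{l-1}p_{l-1}(u)$, with
\[
\alpha_l^2=\frac{(l+1)(l+D-2)}{(2l+D-2)(2l+D)}\to\frac{t_*^2}4
\]
in our range of $l$. Hence, if $\xi'$ is weighted by $|\langle Y(\xi)|Y(\xi')\rangle|^2$, the mean of $\xi\cdot\xi'$ is a sum of $L-1$ terms $2\alpha_l/L$, and it tends to $t_*$.

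Next, fix $v<\sigma^2/[2(1-t_*)]$. Let $\mathcal B$ be the ball of radius $\varrho=\sqrt{vD}$, whose volume is $|\mathcal B|=(2\pi ev)^{D/2}e^{o(D)}$. Draw centers $c_1,\dots,c_M$ independently and uniformly from the cube. To each $x$ we attach the list $\mathcal L(x)$ of pairs $(i,n)$, $n\in\mathbb Z^D$, with $z=x+n-c_i\in\mathcal B$. We will use
\begin{equation}\label{eq:theta}
\sum_{n\in\mathbb Z}e^{-\zeta(u+n)^2}\le\sum_{n\in\mathbb Z}e^{-\zeta n^2}\le1+3e^{-\zeta}\quad(\zeta\ge1),
\end{equation}
where the first step follows from Poisson summation. Taking $\zeta=\ln(1/v)$ shows that one center contributes at most $\Gamma=[v^{-v}(1+3v)]^D$ entries. On average it contributes $|\mathcal B|$.

We choose $M=\lceil D^4\Gamma/|\mathcal B|\rceil$. By Chernoff's bound, $|\mathcal L(x)|=[1+O(1/D)]M|\mathcal B|$ for a given $x$, except with probability $e^{-\Omega(D^2)}$. The same is true for the radii $\varrho(1\pm D^{-2})$. A union bound over a grid of $e^{O(D\ln D)}$ points with covering radius $\varrho D^{-2}$ shows that, for large $D$, some choice of centers gives this estimate for all $x$.

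Each entry of $\mathcal L(x)$ defines a state $|\psi\rangle=|i\rangle|Y(z/|z|)\rangle$, with any fixed direction at $z=0$. Let $\rho(x)$ be the uniform mixture of these states, and fix one entry. We unfold the integral over $y$ onto $z'\in\mathcal B$ and use $|x-y|_{\mathbb T}\le|z-z'|$. This gives
\begin{align}
\frac{\int|x-y|_{\mathbb T}^2\langle\psi|\rho(y)|\psi\rangle dy}{\int\langle\psi|\rho(y)|\psi\rangle dy}
&\le|z|^2+\varrho^2-2t_*|z|\varrho+o(D)\nonumber\\
&\le2vD(1-t_*)+o(D).\label{eq:local}
\end{align}
The last step uses convexity in $|z|\in[0,\varrho]$ and $t_*<1/2$.

To obtain pure states, we order each list and let $|\varphi_k(x)\rangle$ be its entry number $1+\lfloor|\mathcal L(x)|\{kx_1\}\rfloor$, where $\{\cdot\}$ is the fractional part. As $k\to\infty$, $|\varphi_k\rangle\langle\varphi_k|$ converges weakly to $\rho$. Both integrals in Eq.~(\ref{eq:local}) then converge uniformly in $x$ and $\psi$, and the denominator is bounded away from zero. For large $D$ and $k$, the resolution is therefore at most $\sigma$, even around each individual point $x$. Finally, $d\le Me^{DG(t_*)+o(D)}$, and letting $v\to\sigma^2/[2(1-t_*)]$ gives Eq.~(\ref{eq:upper}).

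\paragraph*{Entropy bound for KQML.}
The lower bound rests on an inequality for quantum states. Consider a state $K^2$, with $K\ge0$, of a particle in $\mathbb R^D$ that may have an internal degree of freedom, i.e., on $L^2(\mathbb R^D;\ell^2)$. The squared Hilbert--Schmidt norm $\|K(x,y)\|_2^2$ is a symmetric probability density. We denote its expectation by $\E$ and its marginal, the position density, by $\mu$. Let
\begin{gather*}
h=-\int\mu\ln\mu,\qquad S=-\Tr K^2\ln K^2,\\
I=\E|x-y|^2=\sum_j\|[X_j,K]\|_2^2 .
\end{gather*}
Here $I$ is twice the Wigner--Yanase skew information \cite{WY}, summed over the position operators $X_j$. We show in the next section that, whenever $S$ and $\E|x|^2$ are finite,
\begin{equation}\label{eq:entropy}
h-S\le\frac D2\ln\frac{CI}D .
\end{equation}
The constant is optimal for every $D$. Indeed, for $K\propto e^{-\omega a^\dagger a}$, Mehler's formula shows that $(x,y)$ is Gaussian with correlation $t=\sech\omega$, while $S=G(t)$. Products of such states with $t=t_*$ give equality.

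Let us derive Eq.~(\ref{eq:lower}) from this. Take an unnormalized operator $K=\sum k_a|u_a\rangle\langle u_a|\ge0$, supported in a bounded region, with $\sum k_a|u_a(x)|^2\le1$. Put $Z=\Tr K^2$ and $p_a=k_a^2/Z$, and let $\mu,h,S,I$ refer to the state $K^2/Z$. We apply the convexity of $u\ln u$ to the numbers $k_a/Z$ with weights $k_a|u_a(x)|^2$. After integration, this gives $-h\le\sum p_a\ln(k_a/Z)$. Hence $S-h\le-\sum p_a\ln k_a\le\ln(\Tr K/Z)$, where the last step is Jensen's inequality and also shows $S<\infty$. Equation~(\ref{eq:entropy}) now implies
\begin{equation}\label{eq:nash}
\frac{\Tr K^2}{\Tr K}\le\Big(\frac{CI}D\Big)^{D/2}.
\end{equation}
This is an operator version of Nash's inequality \cite{CarlenLoss}.

Given an FM, we extend it periodically and restrict the positive kernel $\sqrt{\rho(x)}\sqrt{\rho(y)}\,e^{-\zeta|x-y|^2/2}$ to a large cube. Its diagonal has unit trace, so Eq.~(\ref{eq:nash}) applies. As the cube grows, $\Tr K^2/\Tr K$ tends to
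\[
Z(\zeta)=\int_{\mathbb R^D}dz\,e^{-\zeta|z|^2}\int dx\,\kappa(x,x+z),
\]
and $I$ tends to $-Z'/Z$. Thus, Eq.~(\ref{eq:nash}) becomes $(Z^{-2/D})'\ge2/C$. We integrate this from $\zeta_0=2\ln(1/\sigma)$ to $\zeta_1=1/\sigma$. Jensen's inequality gives $Z(\zeta_1)\ge Re^{-D\sigma}$, and Eq.~(\ref{eq:theta}) gives $Z(\zeta_0)\le R(1+3\sigma^2)^D$. Therefore
\[
R^{-2/D}\big[e^{2\sigma}-(1+3\sigma^2)^{-2}\big]\ge2(\zeta_1-\zeta_0)/C .
\]
The bracket is at most $2\sigma+10\sigma^2$, which proves Eq.~(\ref{eq:lower}).

\paragraph*{Optimality of thermal states.}
We prove Eq.~(\ref{eq:entropy}) by examining the first and second variations at a maximizer. This strategy goes back to work on logarithmic Sobolev inequalities \cite{Rothaus}, and it has recently been used for Gaussian optimality problems in bosonic systems \cite{Adesso,GaoAdesso}. The closest inequalities that we know of \cite{Beigi,EPnI,Adesso} involve both quadratures. Equation~(\ref{eq:entropy}) contains no momentum, and the entropy $h$ takes its place.

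For $\lambda,\theta>0$, let $F_*$ be the supremum of
\begin{equation}\label{eq:F}
F=h-S-\lambda I-\theta\,\E|x|^2 .
\end{equation}
In Appendix A we show that a maximizer $K$ exists and has a positive, bounded, centered density $\mu$. With $m(x)=\E[y|x]$, it also satisfies
\begin{equation}\label{eq:score}
\nabla\ln\mu=4\lambda m-2(\theta+2\lambda)x=O(1+|x|).
\end{equation}
We write $\E|x|^2=vD$ and $m=tx+w$, where $\E[x\cdot w]=0$, and we set $U=\E|w|^2/(vD)$. Note that $t<1$, because $I=2vD(1-t)>0$. Integration by parts gives $\E[x\cdot\nabla\ln\mu]=-D$. It follows that $\nabla\ln\mu=-x/v+4\lambda w$ and
\begin{equation}\label{eq:beta}
\beta\equiv2\lambda v(1-t)=\tfrac12-\theta v\in(0,\tfrac12).
\end{equation}

Let $u_a$ be a complete eigenbasis of $K$, with eigenvalues $k_a$. On Hermitian matrices in this basis we use the real inner product
\[
(A,B)=\sum_{a,b}\tfrac12(k_a^2+k_b^2)\,\overline{A_{ab}}B_{ab}
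\]
and its norm $\|\cdot\|$. The quantities $\omega_{ab}=\ln(k_a/k_b)$, $s=\sech\omega$, and $r=r(s)$ act on matrices by entrywise multiplication. For real functions of position, $(f,g)=\E[f(x)g(x)]$ and $(f,sg)=\E[f(x)g(y)]$. If $\Pi$ is the orthogonal projection onto such functions, then $\Pi sX_j=m_j$.

We introduce a probability distribution of $s$ on $[0,1]$ by $\langle g\rangle=\sum_j(X_j,g(s)X_j)/(vD)$. Since $w_j=\Pi(s-t)X_j$, we have
\begin{equation}\label{eq:var}
\langle s\rangle=t,\qquad U\le\operatorname{Var}s .
\end{equation}
Our aim is to show that this distribution is a single point, as it is for a thermal state.

In Appendices B and C we derive two consequences of maximality. For every $j$,
\begin{gather}
4(X_j,r(1+s)X_j)+4\theta(X_j,(1+s)X_j)^2\nonumber\\
\le2\,\E(x_j+m_j)^2,\label{eq:testX}\\
2\lambda\big(\E[x_j^2-m_j^2]\big)^2\le\gamma_j\,(X_j,r(1-s)X_j),\label{eq:testP}
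\end{gather}
where $\gamma_j=1-\E[m_j\partial_j\ln\mu]\ge0$. We sum over $j$ using the Cauchy--Schwarz inequality. Equation~(\ref{eq:testX}) gives
\begin{equation}\label{eq:B}
\langle r(1+s)\rangle\le\beta(1+t)^2+U/2 .
\end{equation}
Since $\sum\gamma_j=D(1+t-4\lambda vU)$, Eq.~(\ref{eq:testP}) gives
\[
2\lambda v(1-t^2-U)^2\le(1+t-4\lambda vU)\langle r(1-s)\rangle .
\]
We now write $1-t^2=(1-t^2-U)+\sqrt{4\lambda vU}\sqrt{U/(4\lambda v)}$ and apply Cauchy--Schwarz once more. The result is $2\lambda v(1-t^2)^2\le(1+t)[\langle r(1-s)\rangle+U/2]$, that is,
\begin{equation}\label{eq:A}
\langle r(1-s)\rangle\ge\beta(1-t^2)-U/2 .
\end{equation}

Consider the function $e(s)=r(s)-\beta(1+s)$. With Eqs.~(\ref{eq:beta}) and (\ref{eq:var}), the inequalities (\ref{eq:B}) and (\ref{eq:A}) become
\[
\langle(1+s)e\rangle\le\theta v\operatorname{Var}s,\qquad-\langle(1-s)e\rangle\le\theta v\operatorname{Var}s .
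\]
The function $e$ is concave, with $e(0)<0$ and $e(1)=2\theta v>0$. It therefore has one zero $s_0\in(0,1)$. Adding the two inequalities with weights $1-s_0$ and $1+s_0$ gives $\langle(s-s_0)e\rangle\le\theta v\operatorname{Var}s$. On the other hand, comparing $e$ with the line through its values at $s_0$ and $1$ gives $(s-s_0)e(s)\ge2\theta v(s-s_0)^2$. Hence
\[
2\langle(s-s_0)^2\rangle\le\operatorname{Var}s\le\langle(s-s_0)^2\rangle ,
\]
and the distribution is concentrated at $s_0$. In particular,
\begin{equation}\label{eq:stationary}
r(t)=\beta(1+t).
\end{equation}

It remains to evaluate $F_*$. Equation~(\ref{eq:stationary}) makes $t$ an increasing function of $\beta$, and Eq.~(\ref{eq:beta}) gives $\lambda/\theta=\beta/[(1-t)(1-2\beta)]$. So $\lambda$ and $\theta$ determine $\beta$ uniquely. For fixed $\theta$, the function $F_*(\lambda)$ is convex, and $-I=-D\beta/\lambda$ is a subgradient at every $\lambda$. We compare it with
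\[
F_{\rm th}=D\max_{v,t}\big[\tfrac12\ln(2\pi ev)-G(t)-2\lambda v(1-t)-\theta v\big],
\]
where $v>0$ and $0\le t<1$. This maximum is interior, because $G'(0)=0$ and $G(t)\to\infty$ as $t\to1$. Its stationarity conditions are exactly Eqs.~(\ref{eq:beta}) and (\ref{eq:stationary}). Thus, $F_{\rm th}(\lambda)$ is convex with the same subgradients, and $F_*-F_{\rm th}$ does not depend on $\lambda$.

We have $F_*\le\frac D2\ln(\pi/\theta)$, while the choice $t=0$, $v=1/(2\theta)$ gives $F_{\rm th}\ge\frac D2\ln(\pi/\theta)-D\lambda/\theta$. Letting $\lambda\to0$ shows that $F_*\le F_{\rm th}$ for all $\lambda$. Now drop the term $-\theta v$ from $F_{\rm th}$, maximize over $v$, and let $\theta\to0$ in Eq.~(\ref{eq:F}). For any state this yields
\[
h-S-\lambda I\le\frac D2\ln\frac C{2e\lambda}.
\]
The choice $\lambda=D/(2I)$ proves Eq.~(\ref{eq:entropy}).

\paragraph*{Conclusions.}
We have found the asymptotic number of qubits per feature needed for a quantum kernel of given resolution, with no restriction on the FM. Phase encodings of individual features use exponentially more FHS dimensions than necessary, and no encoding improves on the rate of Eq.~(\ref{eq:main}).

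The optimization in Eq.~(\ref{eq:C}) is the one behind the sphere-packing exponent $0.599$ of Ref.~\cite{KL}. That exponent, and its analogue for binary codes, have recently been improved using higher-rank projectors and mixed states \cite{OpenAI,Alrabiah}. Those arguments subtract the entropy of the individual states from the cost. Our bound shows that no such improvement is available for the resolution problem, where the whole FHS has to be paid for.

Our optimal FMs are discontinuous and use random centers, and we do not provide efficient circuits for them. For fixed small $D$, Eq.~(\ref{eq:lower}) holds, but we have not determined the best constant. Both questions matter for photonic implementations of KQML.

\paragraph*{Appendix A: The maximizer.}
We can write $F=\frac D2\ln(\pi/\theta)-\mathcal D-S-\lambda I$, where $\mathcal D$ is the relative entropy of $\mu$ with respect to the density proportional to $e^{-\theta|x|^2}$. Along a maximizing sequence, $\mathcal D$ and $S$ are bounded. With the eigenvalues in decreasing order, $k_a^2\le1/a$, so that $\sum_{a>n}k_a^2\le S/\ln n$. Along a subsequence, the eigenvalues therefore converge in $\ell^2$.

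For indices with nonzero limiting eigenvalues, consider the functions $g_{ab}(x)=\langle u_a(x)|u_b(x)\rangle$. They obey $|g_{ab}|\le\mu/(k_ak_b)$. Since $\mathcal D$ is bounded, the Dunford--Pettis theorem lets us assume that they converge weakly in $L^1$. The limit is a positive semidefinite matrix for almost every $x$, and its integral is the identity. By the Gram--Schmidt procedure, it is the Gram matrix of measurable vectors $u_a(x)\in\ell^2$. These define a limiting $K$.

The densities $\|K(x,y)\|_2^2=\sum k_ak_bg_{ab}(x)g_{ba}(y)$ converge weakly, because the tails of the sum are uniformly small in $L^1$. The quantities $\mathcal D$, $S$, and $I$ are lower semicontinuous, so $K$ is a maximizer. Finite $\mathcal D$ implies $\E|x|^2<\infty$. The mean of $\mu$ is zero, since otherwise a translation would increase $F$.

Next, fix $z\in\mathbb R^D$. Let $\Omega$ be a bounded set on which $\mu(x)$, $1/\mu(x)$, and $\mu(x+z)$ are bounded. We conjugate $K$ by the isometry
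\[
u\mapsto\sqrt{1-\epsilon1_\Omega}\,u\ \oplus\ \sqrt\epsilon\,(1_\Omega u)(\cdot-z).
\]
This preserves $S$. It shifts each of $x$ and $y$ independently by $z$, with probability $\epsilon$, if that point lies in $\Omega$. The difference quotient of the concave function $-u\ln u$ is monotone in $\epsilon$, so we can differentiate at $\epsilon=0^+$. With $\ell=\ln\mu+(\theta+2\lambda)|x|^2$, we obtain
\[
\int_\Omega\mu(x)\big[\ell(x)+4\lambda z\cdot m(x)-\ell(x+z)\big]dx\le0 .
\]
Since $\Omega$ and $z$ are arbitrary, $\ell(x')\ge\ell(x)+4\lambda(x'-x)\cdot m(x)$ for $\mu$-almost every $x$ and almost every $x'$. Thus $\mu>0$, and $\ell$ agrees almost everywhere with a supremum of affine functions. In other words, $\ell$ is finite and convex, with $\nabla\ell=4\lambda m$.

Now $\ell(x)$ is at most its average over the unit ball around $x$. By Jensen's inequality, this shows that $\mu$ is bounded. Convexity then gives $|\ell|=O(1+|x|^2)$ and $|\nabla\ell|=O(1+|x|)$, which proves Eq.~(\ref{eq:score}).

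\paragraph*{Appendix B: First and second variations.}
We write $\langle A,B\rangle=\Tr A^\dagger B$ and $f_0(k)=k^2\ln k^2$. For an unnormalized Hermitian $K'$, let $\mu'$ be the diagonal density of $K'^2$, and define
\begin{align*}
\Phi(K')={}&\Tr f_0(K')-\int\mu'\big(\ln\mu'+\theta|x|^2+F_*\big)\\
&-\lambda\sum_j\|[X_j,K']\|_2^2 .
\end{align*}
This functional is homogeneous of degree two. Replacing $K'$ by $|K'|$ changes only the commutator term, and cannot increase its norm. After also centering $\mu'$, we get
\begin{equation}\label{eq:Phi}
\Phi(K')+\theta\,\Big|\int x\mu'\Big|^2\Big/\|K'\|_2^2\le0,
\end{equation}
with equality at $K$.

We take $K'=K+\epsilon H$, where $H$ is Hermitian, has finite rank, and is built from bounded functions with finite second moments. Then $\mu'=\mu+\epsilon\delta_1+\epsilon^2\delta_2$, where $\delta_1^2\le4\mu\delta_2$ and $\delta_2$ is bounded, and
\begin{align*}
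\int\mu'\ln\mu'={}&\int\mu\ln\mu+\int(\mu'-\mu)(1+\ln\mu)\\
&+\frac{\epsilon^2}2\int\frac{\delta_1^2}\mu+o(\epsilon^2).
\end{align*}
This follows by dominated convergence. Indeed, $|\sqrt{\mu'}-\sqrt\mu|\le|\epsilon|\sqrt{\delta_2}$ bounds $\epsilon^{-2}[\mu'\ln(\mu'/\mu)-\mu'+\mu]$ by a constant times $\delta_2[1+\ln(1+\delta_2/\mu)]$, which is $O[(1+|x|^2)\delta_2]$.

For the trace we use the fact that $f_0$ is continuously differentiable. For a finite-rank $Y$,
\begin{equation}\label{eq:trace}
\Tr f_0(A+Y)-\Tr f_0(A)=\int_0^1\Tr[f_0'(A+uY)Y]\,du .
\end{equation}
This extends from matrices to compact $A$ with summable $f_0(A)$ by truncation and eigenvalue interlacing. The vanishing of the first variation now reads
\begin{equation}\label{eq:EL}
\langle H,WK\rangle=2\Tr(H^\dagger K\ln K),
\end{equation}
where $W$ multiplies an integral kernel by
\[
W(x,y)=\tfrac12\ell(x)+\tfrac12\ell(y)-2\lambda x\cdot y+F_* .
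\]
By linearity, $H$ need not be Hermitian in Eq.~(\ref{eq:EL}).

Let $\mathfrak B$ be the algebra generated by translations and bounded scalar functions of position, and let $K_n$ be the spectral truncation of $K$ to rank $n$. Eigenfunctions with $k_a>0$ are bounded, since $k_a^2|u_a|^2\le\mu$. So Eq.~(\ref{eq:EL}) holds for $H=BK_nB'$ with $B,B'\in\mathfrak B$. It extends to $H=BKB'$, because $S<\infty$ and $(1+|x|+|y|)(K-K_n)\to0$ in Hilbert--Schmidt norm.

For the second variation, take $H=BK_n+K_nB$, with $B\in\mathfrak B$ Hermitian and $k_n>k_{n+1}$. Define the finite-rank anti-Hermitian operator $Q$ by $Q_{ab}=H_{ab}/(k_a-k_b)$ for $k_a\ne k_b$, and by $Q_{ab}=0$ otherwise. Then, in trace norm,
\[
e^{\epsilon Q}K'e^{-\epsilon Q}=K+\epsilon H_0+\tfrac{\epsilon^2}2[Q,H+H_0]+O(\epsilon^3).
\]
Here $H_0$ keeps the entries of $H$ with $k_a=k_b$, all of which have $a,b\le n$. By Eq.~(\ref{eq:trace}), the coefficient of $\epsilon^2$ in $\Tr f_0(K')$ is $\sum|H_{ab}|^2(1+2L_{ab})$, where $L_{ab}$ is the divided difference of $k\ln k$ at $k_a,k_b$. Equation~(\ref{eq:Phi}) therefore implies
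\[
2\sum|H_{ab}|^2L_{ab}+\theta\Big|\int x\delta_1\Big|^2\le\langle H,WH\rangle+\frac12\int\frac{\delta_1^2}\mu .
\]
Since $|L_{ab}|\le1+|\ln\max(k_a,k_b)|$, we may pass to $H=\mathcal OK$, where $\mathcal OY=BY+YB$. For this $H$ we have $\delta_1/\mu=2\Pi(1+s)B$.

We now subtract Eq.~(\ref{eq:EL}) for $\mathcal O^2K$. Its right-hand side is $2\sum|B_{ab}|^2(k_a+k_b)(k_a\ln k_a+k_b\ln k_b)$. The difference of the two sums is $4\sum|B_{ab}|^2k_ak_b\,\omega_{ab}\coth(\omega_{ab}/2)$. Using $s\omega\coth(\omega/2)=r(1+s)$, we arrive at
\begin{multline}\label{eq:second}
4(B,r(1+s)B)+4\theta\sum_k(X_k,(1+s)B)^2\\
\le2\|\Pi(1+s)B\|^2+\mathcal W(B),
\end{multline}
where $\mathcal W(B)=\frac12\langle K,[\mathcal O,[W,\mathcal O]]K\rangle$. If $B$ is a function of position, then $\mathcal W(B)=0$. Letting $B\to X_j$ in $L^2(\mu)$ gives Eq.~(\ref{eq:testX}).

\paragraph*{Appendix C: The momentum variation.}
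To prove Eq.~(\ref{eq:testP}), we would like to insert the momentum into Eq.~(\ref{eq:second}). Since $K$ need not be differentiable, we use a finite difference with step $\eta$ along the unit vector $e_j$:
\begin{gather*}
(Vu)(x)=e^{i\chi(x)}u(x+\eta e_j),\\
B=\frac{V-V^\dagger}{2i\eta},\qquad J=\frac{V+V^\dagger}2 .
\end{gather*}
We choose the phase $\chi$ so that $\int\langle K(x,y),(VK)(x,y)\rangle dy\ge0$ for every $x$. This has two consequences. First, $\Pi B=0$. Second, $\|VK-K\|_2$ is no larger than it is for $\chi=0$, so $VK$ and $V^\dagger K$ tend to $K$ as $\eta\to0$. Their pointwise norms are translates of that of $K$, so the convergence persists with the weight $1+|x|+|y|$.

Let $\ell_1=[\ell(x+\eta e_j)-\ell(x)]/\eta$, and let $\ell_2\ge0$ be the centered second difference quotient of $\ell$ along $e_j$. Direct calculation gives
\begin{gather*}
[X_j,B]=iJ,\qquad[\ell,B]=i\Lambda,\qquad\Lambda=\tfrac12(\ell_1V+V^\dagger\ell_1),\\
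[B,[\ell,B]]=\tfrac14(2\ell_2+V\ell_2V+V^\dagger\ell_2V^\dagger).
\end{gather*}
We define $\Xi=\Lambda K-4\lambda JKX_j$. As $\eta\to0$, it converges in Hilbert--Schmidt norm to $4\lambda[m_j(x)-y_j]K(x,y)$. For a bounded real function $A$ of position, these commutators yield
\begin{align*}
\mathcal W(B+A)={}&2\lambda\Tr(KJKJ)+\tfrac12\Tr\big(K^2[B,[\ell,B]]\big)\\
&-\im\langle AK,\Xi\rangle .
\end{align*}

The first term is at most $2\lambda$. By Cauchy--Schwarz and $\ell_2\ge0$, the second is at most
\[
\tfrac18\int\ell_2(x)\big[2\mu(x)+\mu(x+\eta e_j)+\mu(x-\eta e_j)\big]dx .
\]
We move one difference quotient onto $\mu$. Since $(1+|x|)\nabla\mu$ is integrable, the expression tends to $-\frac12\int\partial_j\ell\,\partial_j\mu=-2\lambda\E[m_j\partial_j\ln\mu]$. The third term is $o(1)\|A\|$, because the limit of $\Xi$ is a real function times $K$. Hence
\begin{equation}\label{eq:Wbound}
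\mathcal W(B+A)\le2\lambda\gamma_j+o(1)(1+\|A\|).
\end{equation}
By continuity, Eqs.~(\ref{eq:second}) and (\ref{eq:Wbound}) hold for $B+A$ with any real $A\in L^2(\mu)$.

We first take $A=0$. Since $\Pi B=0$ and $r(1+s)\ge s^2$, Eq.~(\ref{eq:second}) gives $2\|sB\|^2\le\mathcal W(B)$. So $\|sB\|$ stays bounded as $\eta\to0$. We then take $A=-(1+\Pi s\Pi)^{-1}\Pi sB$, which has $\|A\|\le\|sB\|$ because $\Pi s\Pi\ge0$. The operator $P=B+A$ satisfies $\Pi(1+s)P=0$, and therefore
\begin{equation}\label{eq:Pbound}
0\le4(P,r(1+s)P)\le2\lambda\gamma_j+o(1).
\end{equation}

Finally, we take the imaginary part of Eq.~(\ref{eq:EL}) for $H=(B+A)Kf$, at first with bounded real functions $A$ and $f$. On the left only the commutator of $W$ with $B$ survives, and we get
\[
-\tfrac14\langle\Xi,Kf\rangle=(B+A,-i\omega sf).
\]
Both sides are continuous in $A,f\in L^2(\mu)$. Setting $f=X_j$ gives
\[
(P,-i\omega sX_j)=\lambda\,\E[x_j^2-m_j^2]+o(1).
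\]
Since $\omega^2s^2=r(1+s)\cdot r(1-s)$, the square of the left-hand side is at most $(P,r(1+s)P)\,(X_j,r(1-s)X_j)$. Inserting Eq.~(\ref{eq:Pbound}) and letting $\eta\to0$ proves Eq.~(\ref{eq:testP}).

\end{document}
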